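\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}

\def \RR {\mathbb R}
\def \eps {\varepsilon}
\def \cL {\mathcal L}
\def \cQ {\mathcal Q}
\def \cE {\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Asymptotically optimal Laplacian bounds \\ for log-concave moment measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\psi$ be the convex function whose moment measure is a log-concave measure on a convex body $K \subset \RR^n$.
We show that $\Delta \psi \leq \frac{\gamma_n}{2} \diam(K)^2$ for an explicit $\gamma_n < 1$ with
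$\gamma_n = 1 - \frac{\log n}{n} + O(\frac1n)$, and that the Euclidean ball attains this bound up to a factor $1 + O(\frac1n)$.
We also find the optimal bound for a single second derivative of $\psi$, in every dimension.
The density of the measure need not be smooth.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is the size of the second derivatives of the solution to the toric K\"ahler-Einstein equation
and to its log-concave generalization.

\medskip Let $\mu$ be a probability measure with barycenter at the origin and with density $e^{-\rho}$ on a bounded, open, convex set
$K \subset \RR^n$, where $\rho: K \rightarrow \RR$ is convex. We call such a measure {\it admissible}.
By a theorem of Cordero-Erausquin and Klartag \cite{CK}, which follows work of Wang and Zhu \cite{WZ} and of Berman and Berndtsson \cite{BB},
$\mu$ is the {\it moment measure} of an essentially-continuous convex function $\psi$, which is unique up to translation. That is,
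$e^{-\psi}$ is a probability density, and $\nabla \psi$ pushes it forward to $\mu$.
We call $\mu$ {\it regular} if, in addition, $\rho$ is smooth and is bounded on $K$ together with each of its derivatives.
In this case $\psi$ is smooth on $\RR^n$, its gradient takes values in $K$, and
\begin{equation}
\log \det \nabla^2 \psi = -\psi + \rho(\nabla \psi), \label{eq_MA}
\end{equation}
see \cite[Section 1]{K}. Klartag \cite[Theorem 1.1]{K} proved that for a regular measure,
\begin{equation}
\Delta \psi \leq 2 R^2(K), \qquad \text{where} \ R(K) = \sup_{y \in K} |y|. \label{eq_K}
\end{equation}
The matrix $\nabla^2 \psi$ has received much attention since then. Fathi \cite{F} observed that it gives a Stein kernel for $\mu$,
and integral estimates for it are the basis of the sharp thin-shell inequality of Chen and Klartag \cite{ChK} and of
Letwin's work \cite{Le} on the Kannan-Lov\'asz-Simonovits conjecture. We are not aware, however, of any later improvement of
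the pointwise bound (\ref{eq_K}), which is used in \cite{ChK} in its original form.

\medskip We replace $2 R(K)$ by the diameter of $K$, remove the regularity assumption,
and determine the best constant up to a factor $1 + O(1/n)$. For $k \geq 1$ set
$$ \gamma_k = \min \left\{ \frac{k}{4}, \ \frac{k}{k+1}, \ \left( \frac{120}{k} \right)^{1/k} \right\}, $$
and write $w_K(\theta) = \sup_{y,z \in K} (y-z) \cdot \theta$ for the width of $K$ in direction $\theta$.

\begin{theorem} \label{thm_main}
Let $\mu$ be an admissible measure on $\RR^n$. Then $\psi$ is finite and differentiable on $\RR^n$, its gradient is Lipschitz, and for every linear map
$P: \RR^n \rightarrow \RR^k$,
\begin{equation}
\Tr \left[ P \, \nabla^2 \psi \, P^T \right] \leq \frac{\gamma_k}{2} \diam(PK)^2 \label{eq_main}
\end{equation}
almost everywhere (and everywhere, if $\mu$ is regular). In particular,
\begin{equation}
\Delta \psi \leq \frac{\gamma_n}{2} \diam(K)^2 \qquad \text{and} \qquad
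\nabla^2 \psi \, \theta \cdot \theta \leq \frac{w_K(\theta)^2}{8} \quad (\theta \in \RR^n). \label{eq_two}
\end{equation}
\end{theorem}

The constant $1/8$ is optimal in every dimension. Indeed, the uniform measure on $(-1,1)^n$ corresponds to
$\psi(x) = \sum_i 2 \log (2 \cosh (x_i/2))$, and equality holds at the origin when $\theta$ is a coordinate direction.
The bound for the Laplacian is nearly attained by the ball:

\begin{proposition} \label{prop_ball}
If $\mu$ is the uniform measure on a Euclidean ball $K \subset \RR^n$ centered at the origin, then at the minimum point of $\psi$,
$$ \Delta \psi \geq \frac{ \left( 2 \pi (n+1) \right)^{-1/n} }{2} \diam(K)^2. $$
\end{proposition}

Since $\diam(K) \leq 2R(K)$, with equality for a centered ball, these two statements give the following.

\begin{corollary} \label{cor_const}
Let $c_n$ be the least constant such that $\Delta \psi \leq c_n R^2(K)$ for all admissible measures on $\RR^n$. Then $c_1 = 1/2$, and
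$$ 2 \left( 2 \pi (n+1) \right)^{-1/n} \leq c_n \leq 2 \gamma_n, \qquad \text{hence} \qquad
c_n = 2 - \frac{2 \log n}{n} + O \left( \frac1n \right). $$
The same holds with $\diam(K)/2$ in place of $R(K)$.
\end{corollary}

Thus the constant $2$ in (\ref{eq_K}) can be lowered in each dimension, but not in all dimensions at once.
We do not find the exact value of $c_n$ for $n \geq 2$. In particular, we do not decide whether the ball is exactly extremal.

\medskip Let us compare (\ref{eq_two}) with what can be extracted from earlier work. The proof of (\ref{eq_K}) in \cite[Section 5]{K} bounds
$\nabla^2 \psi$ by twice the covariance matrix of a random vector in $K$. This yields $w_K(\theta)^2/2$ for a single derivative and,
by Jung's theorem, $\frac{n}{n+1} \diam(K)^2$ for the Laplacian. Gw\'o\'zd\'z \cite{G} recently proved dimension-free Lipschitz bounds for
Brenier maps onto compactly-supported log-concave measures. Her first theorem, applied with the source $e^{-\psi}$, gives
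$\| \nabla^2 \psi \|_{op} \leq 0.215 \diam(K)^2$. We also note that (\ref{eq_two}) lowers the constant $2R^2(K)$ in the Poincar\'e inequality of
\cite[Corollary 1.2]{K} to $\diam(K)^2/8$, which is to be compared with the optimal Payne-Weinberger constant $\diam(K)^2/\pi^2$ from \cite{PW}.

\medskip Our proof is a maximum principle for the trace of $\nabla^2 \psi$ with respect to an auxiliary Riemannian metric on a ball.
This is a real analog of the Chern-Lu computation \cite{Lu} behind Yau's Schwarz lemma \cite{Y}, and for $k=1$ it resembles Kr\"oger's gradient
comparison \cite{Kr}. The diameter enters because we work with two points at once. Two-point maximum principles are familiar from Andrews and Clutterbuck \cite{AC},
and are applied to the Monge-Amp\`ere equation in \cite{G}. We couple the Hessians at the two points in the way that one optimally couples two Gaussian vectors
\cite{OP}. The inequality (\ref{eq_K}) is used only in order to know that $\nabla^2 \psi$ is bounded.

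\medskip Throughout, $I$ is the identity matrix, $|M|$ is the Hilbert-Schmidt norm of a matrix $M$, and $\sigma^{-T}$ is the inverse of the transpose of $\sigma$.
Inequalities between symmetric matrices refer to the positive semi-definite order.

\section{A two-point maximum principle}
\label{sec_max}

In this section we reduce Theorem \ref{thm_main}, for a regular measure $\mu$, to the construction of a certain matrix field on a ball in $\RR^k$.
Write $H = \nabla^2 \psi$, let $(\psi^{ij})$ be the entries of $H^{-1}$, and set
$$ L f = \Tr \left[ H^{-1} \nabla^2 f \right] - \nabla \rho(\nabla \psi) \cdot \nabla f. $$
Differentiating (\ref{eq_MA}) once and twice, we obtain, with summation over repeated indices,
\begin{equation}
L \psi_a = -\psi_a, \qquad
L \psi_{ab} = \psi^{ik} \psi^{jl} \psi_{aij} \psi_{bkl} - \psi_{ab} + \psi_{ai} \, \rho_{ij}(\nabla \psi) \, \psi_{jb}.
\label{eq_L}
\end{equation}
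These identities are well-known, see \cite[Section 5]{K} and \cite[Section 3]{ChK}.

\medskip Let $A$ be a smooth map from the open ball $\{ u \in \RR^k ; |u| < r_0 \}$ to the positive-definite $k \times k$ matrices, and let $\xi$ be a continuous
vector field on this ball. Write $(A^{ab})$ for the entries of $A^{-1}$, and define symmetric matrices $T_1,\ldots,T_k$ by
$$ (T_a)_{ij} = \frac12 \left( \partial_j A_{ai} + \partial_i A_{aj} - \xi_j A_{ai} - \xi_i A_{aj} \right). $$
For a $k \times k$ matrix $N \geq 0$ put $f_N(u) = \Tr[A(u) N]$ and
\begin{align*}
\cQ(u,N) & = \Tr \left[ N \nabla^2 f_N \right] - 2 N \xi \cdot \nabla f_N - \sum_{a,b} A^{ab} \Tr \left[ T_a N T_b N \right], \\
\cE(u,N) & = f_N + u \cdot \nabla f_N.
\end{align*}

\begin{definition}
The pair $(A, \xi)$ is a {\it barrier} of radius $r_0$ and level $\lambda > 0$ if $A(0) = I$, and for all $|u| < r_0$ and $N \geq 0$,
\begin{equation}
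\cE \geq f_N \qquad \text{and} \qquad \lambda \cQ \geq f_N \, \cE. \label{eq_barrier}
\end{equation}
\end{definition}

\begin{proposition} \label{prop_max}
Assume that there exists a barrier of radius $r_0$ and level $\lambda$ in $\RR^k$. Then for any regular measure on $\RR^n$ and any linear map $P: \RR^n \rightarrow \RR^k$,
$$ \Tr \left[ P H P^T \right] \leq \frac{\lambda}{4 r_0^2} \diam(PK)^2 \qquad \text{everywhere in } \RR^n. $$
\end{proposition}

By homogeneity in $P$, it suffices to show that $\Tr[P H P^T] \leq \lambda$ whenever $\diam(PK) < 2 r_0$. We make this assumption for the rest of the section.
A {\it frame} at $x \in \RR^n$ is an $n \times n$ matrix $\sigma$ with $\sigma \sigma^T = H(x)$. Set $P_1 = P/2$ and $P_2 = -P/2$.
Given $x_1, x_2 \in \RR^n$ and frames $\sigma_1, \sigma_2$ at these points, denote
$$ u = P_1 \nabla \psi(x_1) + P_2 \nabla \psi(x_2), \qquad v_i = P_i \sigma_i, \qquad v = v_1 + v_2, \qquad N = v v^T. $$
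The point $u$ stays in a fixed compact subset of the ball of radius $r_0$. Define
\begin{equation}
S(x_1, x_2) = \max_{\sigma_1, \sigma_2} \Tr \left[ v^T A(u) v \right] = \max_{\sigma_1, \sigma_2} f_N(u). \label{eq_S}
\end{equation}
The frames at $x$ are the matrices $H(x)^{1/2} U$ with $U \in O(n)$. Hence $S$ is continuous, and it is bounded by (\ref{eq_K}).
The choice $\sigma_2 = -\sigma_1$ shows that
\begin{equation}
S(x,x) \geq \Tr \left[ P H(x) P^T \right]. \label{eq_diag}
\end{equation}

Fix a point $(x_1, x_2)$ and frames $\sigma_1, \sigma_2$ that attain the maximum in (\ref{eq_S}). For a smooth function $F$ on $\RR^n \times \RR^n$
put $\hat F(z) = F(x_1 + \sigma_1^{-T} z, x_2 + \sigma_2^{-T} z)$ for $z \in \RR^n$, and
$$ D_m F = \frac{\partial \hat F}{\partial z_m}(0), \qquad
\cL F = \Delta \hat F(0) - \sum_{i=1}^2 \nabla \rho(\nabla \psi(x_i)) \cdot \nabla_{x_i} F(x_1, x_2). $$
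If $F$ depends only on the $i^{th}$ variable, then $\cL F = LF(x_i)$. The usual product and chain rules hold, e.g.,
$\cL(FG) = F \cL G + G \cL F + 2 \sum_m D_m F \, D_m G$.

\begin{lemma} \label{lem_support}
There is a smooth function $\tilde S \leq S$ with $\tilde S(x_1,x_2) = S(x_1,x_2)$ such that, for $\zeta = v^T \xi(u)$,
$$ \cL \tilde S - 2 \sum_{m=1}^n \zeta_m D_m \tilde S \geq \cQ(u,N) - \cE(u,N). $$
\end{lemma}

\begin{proof}
{\bf Step 1.} Set $Z_i(y) = \sigma_i^{-1} H(y) \sigma_i^{-T}$. Then $Z_i(x_i) = I$, and $\sigma_i Z_i(y)^{1/2}$ is a frame at $y$.
We extend $v$ to a smooth function of $(y_1,y_2)$ by the formula $\sum_i v_i Z_i(y_i)^{1/2}$, and let $\tilde S = \Tr[v^T A(u) v]$ with this extension.
Then $\tilde S \leq S$, with equality at $(x_1,x_2)$. From now on everything is evaluated at this point.

Let $C_{i,m} = D_m Z_i$. The $(j,l)$ entry of this matrix is $\nabla^3 \psi(x_i)$ evaluated on the vectors $\sigma_i^{-T} e_j, \sigma_i^{-T} e_l, \sigma_i^{-T} e_m$,
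and so it is symmetric in $j,l,m$. From (\ref{eq_L}),
$$ D_m u = v e_m, \qquad \cL u = -u, \qquad \cL Z_i = \sum_m C_{i,m}^2 - I + G_i, $$
where $G_i = \sigma_i^T \nabla^2 \rho(\nabla \psi(x_i)) \sigma_i \geq 0$. Since $(I + E)^{1/2} = I + E/2 - E^2/8 + O(|E|^3)$, we get
\begin{equation}
D_m v = \frac12 B_m, \qquad \cL v = -\frac{v}{2} + \sum_{i=1}^2 v_i \left( \frac14 \sum_m C_{i,m}^2 + \frac12 G_i \right), \label{eq_v}
\end{equation}
where $B_m = v_1 C_{1,m} + v_2 C_{2,m}$. Note that $B_m e_l = B_l e_m$.

\medskip {\bf Step 2.} Write $\| B \|^2 = \Tr[B^T A B]$ for a $k \times n$ matrix $B$, and let $M = v_1^T A v_2$.
We may replace $\sigma_2$ by $\sigma_2 U$ in (\ref{eq_S}), so $\Tr[MU] \leq \Tr[M]$ for all $U \in O(n)$. By the polar decomposition,
$M$ is symmetric and $M \geq 0$. Hence $v^T A v_i = v_i^T A v_i + M \geq 0$, and therefore $\Tr[v^T A v_i G_i] \geq 0$. Moreover, for each $m$,
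$$ \sum_{i=1}^2 \Tr \left[ v^T A v_i C_{i,m}^2 \right] - \| B_m \|^2 = \Tr \left[ M (C_{1,m} - C_{2,m})^2 \right] \geq 0. $$
Together with (\ref{eq_v}), this shows that
\begin{equation}
2 \Tr \left[ v^T A \, \cL v \right] + 2 \sum_m \| D_m v \|^2 \geq -f_N + \sum_m \| B_m \|^2. \label{eq_step2}
\end{equation}

{\bf Step 3.} Let $A_m = D_m (A(u)) = \sum_j v_{jm} \partial_j A$. By the product and chain rules and by (\ref{eq_step2}),
\begin{align*}
D_m \tilde S & = \Tr \left[ v^T A B_m \right] + v e_m \cdot \nabla f_N, \\
\cL \tilde S & \geq \sum_m \| B_m \|^2 + 2 \sum_m \Tr \left[ v^T A_m B_m \right] + \Tr \left[ N \nabla^2 f_N \right] - \cE.
\end{align*}
For $a = 1,\ldots,k$ let $B^a$ be the symmetric $n \times n$ matrix whose $(l,m)$ entry is $(B_m)_{al}$. Its symmetry implies that
$$ \sum_m \Tr \left[ v^T (A_m - \zeta_m A) B_m \right] = \sum_{a,i,j,l,m} v_{il} v_{jm} \left( \partial_j A_{ai} - \xi_j A_{ai} \right) B^a_{lm}
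= \sum_a \Tr \left[ v^T T_a v B^a \right]. $$
Also $\sum_m \zeta_m v e_m = N \xi$. Consequently $\cL \tilde S - 2 \sum_m \zeta_m D_m \tilde S$ is at least
$$ \sum_{a,b} A_{ab} \Tr \left[ B^a B^b \right] + 2 \sum_a \Tr \left[ v^T T_a v B^a \right] + \Tr \left[ N \nabla^2 f_N \right] - 2 N \xi \cdot \nabla f_N - \cE. $$
By completing the square, the first two sums add up to at least $-\sum_{a,b} A^{ab} \Tr[T_a N T_b N]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_max}]
In view of (\ref{eq_diag}), we need to prove that $\sup S \leq \lambda$. The function $\psi$ tends to $+\infty$ at infinity, since it is convex and $e^{-\psi}$ is integrable.
Hence so does the non-negative function
$$ \Psi(x_1,x_2) = \log \left( 1 + \psi(x_1) + \psi(x_2) - 2 \min \psi \right). $$
For $\eps > 0$ let $(x_1,x_2)$ be a maximum point of $S - \eps \Psi$. The value of $S$ at this point tends to $\sup S$ as $\eps \rightarrow 0$.
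Choose maximizing frames at $(x_1,x_2)$ and apply Lemma \ref{lem_support}. The function $\tilde S - \eps \Psi$ also has a maximum at $(x_1,x_2)$, so that
$$ D_m \tilde S = \eps D_m \Psi, \qquad \cL \tilde S \leq \eps \cL \Psi. $$
The function $L \psi = n - \nabla \rho(\nabla \psi) \cdot \nabla \psi$ is bounded, as $\mu$ is regular. Thus $\cL \Psi \leq C - \sum_m (D_m \Psi)^2$ for a constant $C$
that does not depend on $\eps$, and
$$ \cQ - \cE \leq \eps \left( C - \sum_m (D_m \Psi)^2 - 2 \sum_m \zeta_m D_m \Psi \right) \leq \eps \left( C + |\zeta|^2 \right). $$
Here $|\zeta|$ is bounded uniformly in $\eps$, by (\ref{eq_K}). If $\sup S > \lambda$, then $S(x_1,x_2) > \lambda$ for small $\eps$, and (\ref{eq_barrier}) gives
$$ \cQ - \cE \geq \left( \frac{S}{\lambda} - 1 \right) \cE \geq \left( \frac{S}{\lambda} - 1 \right) S. $$
Letting $\eps \rightarrow 0$ we reach a contradiction.
\end{proof}

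\section{Rotationally-invariant barriers}
\label{sec_barrier}

This section makes no reference to the measure $\mu$. Its goal is the following:

\begin{proposition} \label{prop_barrier}
There exist barriers in $\RR^k$ with the following parameters:
\begin{enumerate}
\item[(i)] For $k = 1$, with $r_0 = 1$ and $\lambda = 1/2$.
\item[(ii)] For $k \geq 4$, with $2r_0^2 = 1$ and $\lambda = k/(k+1)$.
\item[(iii)] For $k \geq 2$, with $2 r_0^2 \geq \left( \frac{k-1}{16 e^2} \right)^{1/(k-1)}$ and $\lambda = 1$.
\end{enumerate}
\end{proposition}

Suppose that $k \geq 2$, write $r = |u|$, and let $A(u)$ have the eigenvalue $p(r)$ in the direction of $u$ and the eigenvalue $q(r)$ on $u^{\perp}$.
A prime denotes $d/dr$ and a dot denotes $r \, d/dr$. Set
\begin{equation}
g = \frac{p}{q}, \qquad \alpha = \frac{\dot p}{p}, \qquad \beta = \frac{\dot q}{q}, \qquad \eta = r^2 q, \qquad \Xi = g - 1 - \beta,
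\label{eq_not}
\end{equation}
and take $\xi(u) = \Xi \, u / r^2$. By rotational invariance and continuity, it suffices to verify (\ref{eq_barrier}) at the points $u = r e_1$ with $r > 0$. Write
$$ N = \begin{pmatrix} N_{11} & h^T \\ h & \hat N \end{pmatrix}, \qquad \tau = \Tr \hat N, \qquad X = p N_{11} \geq 0, \qquad Y = q \tau \geq 0. $$
Then
\begin{equation}
f_N = X + Y, \qquad \cE = (1 + \alpha) X + (1 + \beta) Y. \label{eq_E}
\end{equation}

\begin{lemma} \label{lem_formula}
With this notation,
$$ \eta \left( \cQ - f_N \cE \right) = \frac{a_1}{g} X^2 + \frac{a_2}{g} XY + a_3 Y^2 + a_4 \, q^2 |h|^2 + \left( g - \frac1g \right) q^2 |\hat N|^2, $$
where
\begin{align*}
a_1 & = \dot \alpha - \alpha - \Xi^2 - g \eta (1 + \alpha), \\
a_2 & = \dot \beta - \beta + \beta^2 + g \alpha - 2 (g-1)(1 + \beta) - g \eta (2 + \alpha + \beta), \\
a_3 & = \beta - \eta (1 + \beta), \\
a_4 & = 4 (g \alpha - \beta - g + 1) - 2 (g-1)(\Xi + \alpha) - 2 \beta^2.
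\end{align*}
\end{lemma}

\begin{proof}
Let $\kappa = (p-q)/r$, so that $A = q I + \kappa \, u u^T / r$ and $\xi = \xi_1 e_1$ with $\xi_1 = (\kappa - q')/q$.
Differentiating $f_N = q \Tr N + \kappa (N u \cdot u) / r$, we find that
\begin{align*}
\Tr \left[ N \nabla^2 f_N \right] & = p'' N_{11}^2 + \left( q'' + \frac{p' - 2 \kappa}{r} \right) N_{11} \tau + \frac{q'}{r} \tau^2 + 4 \kappa' |h|^2 + \frac{2 \kappa}{r} |\hat N|^2, \\
N \xi \cdot \nabla f_N & = \xi_1 \left( p' N_{11}^2 + q' N_{11} \tau + 2 \kappa |h|^2 \right).
\end{align*}
Next, $\partial_1 A = {\rm diag}(p', q', \ldots, q')$ and $\partial_j A = \kappa (e_1 e_j^T + e_j e_1^T)$ for $j \geq 2$. Since $\kappa + q' - \xi_1 q = 2q'$,
$$ T_1 = {\rm diag}(p' - \xi_1 p, \kappa, \ldots, \kappa), \qquad T_j = q' (e_1 e_j^T + e_j e_1^T) \quad (j \geq 2). $$
Therefore $\sum_{a,b} A^{ab} \Tr[T_a N T_b N]$ equals
$$ \frac{(p' - \xi_1 p)^2 N_{11}^2 + 2 \kappa (p' - \xi_1 p) |h|^2 + \kappa^2 |\hat N|^2}{p} + \frac{2 (q')^2}{q} \left( N_{11} \tau + |h|^2 \right). $$
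Collecting terms,
\begin{align*}
\cQ = & \ p \left( (\log p)'' - \xi_1^2 \right) N_{11}^2 + \left( q'' + \frac{p' - 2 \kappa}{r} - \frac{2 \kappa q'}{q} \right) N_{11} \tau + \frac{q'}{r} \tau^2 \\
& + \left( 4 \kappa' - 2 \kappa \xi_1 - \frac{2 \kappa p'}{p} - \frac{2 (q')^2}{q} \right) |h|^2 + \kappa \left( \frac{2}{r} - \frac{\kappa}{p} \right) |\hat N|^2.
\end{align*}
Now multiply by $\eta = r^2 q$, and use (\ref{eq_E}) together with the identities $r \xi_1 = \Xi$, $r \kappa = q(g-1)$,
$r^2 (\log p)'' = \dot \alpha - \alpha$, $r^2 q'' = q (\dot \beta - \beta + \beta^2)$ and $r^2 \kappa' = q (g \alpha - \beta - g + 1)$.
\end{proof}

We now choose $p$ and $q$. Fix $0 \leq \nu \leq 1$, and let $t$ be a parameter that ranges over $[0, 1/\nu)$, where $1/0 = \infty$. Define
\begin{equation}
g = (1+t)^2, \qquad \eta = \frac{(1+\nu) t}{1+t}, \qquad \beta = t + \nu t (1+t), \qquad \omega = 2 + \beta, \label{eq_family}
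\end{equation}
and
$$ q = \exp \left( \int_0^t \frac{\beta(s) \, ds}{s (1+s) \omega(s)} \right), \qquad p = g q, \qquad r^2 = \frac{\eta}{q}. $$
Then $d (\log r^2) / dt = 2 / (t (1+t) \omega)$. Thus $r$ increases with $t$, from $0$ to a limit which we call $r_0$, and
$$ \dot t = t (1+t) \omega. $$
It follows that $\dot q / q = \beta$, so that (\ref{eq_family}) agrees with (\ref{eq_not}), and that
\begin{equation}
\alpha = \beta + 2 t \omega = (1 + 2t) \omega - 2, \qquad \Xi = (1 - \nu) t (1+t). \label{eq_alpha}
\end{equation}
The function $r^2$ is smooth in $t$ near $t = 0$, and its derivative there is positive. Hence $t$ and $t/r^2$ are smooth functions of $r^2$. This shows that
$A = q (I + t(2+t) \, u u^T / r^2)$ and $\xi$ are smooth on the entire ball of radius $r_0$, and that $A(0) = I$.
Since $\alpha, \beta \geq 0$, the first condition in (\ref{eq_barrier}) follows from (\ref{eq_E}).

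\medskip When $\nu = 0$, the metric $A$ is conformal to the Klein metric of the ball. The point of taking $\nu > 0$ is to trade the last term in Lemma \ref{lem_formula} for a larger radius.

\begin{lemma} \label{lem_key}
For the above choice of $p$ and $q$,
$$ \eta \left( \cQ - f_N \cE \right) \geq t (2+t) \left( X^2 + \frac{Y^2}{k-1} \right) - \nu^2 t^2 Y^2. $$
\end{lemma}

\begin{proof}
We go over the terms in Lemma \ref{lem_formula}, using repeatedly that
$$ g - 1 = t(2+t), \qquad g \eta = (1+\nu) t (1+t), \qquad 0 \leq \beta \leq g - 1 \leq t \omega. $$

First, $d \omega / dt \geq 1 + \nu$, so by (\ref{eq_alpha}),
$$ \dot \alpha = t(1+t) \omega \left( 2 \omega + (1+2t) \frac{d \omega}{dt} \right) \geq 2 t (1+t) \omega^2 + g \eta (2 + \alpha). $$
As $\alpha \leq 3 t \omega$, $0 \leq \Xi \leq t(1+t)$ and $\omega \geq 2+t$, we conclude that
$$ a_1 \geq t \omega \left( 2 (1+t) \omega - 3 \right) - t^2 (1+t)^2 \geq t \left( t^3 + 8 t^2 + 12 t + 2 \right) \geq g \cdot t (2+t). $$

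Second, substituting $\alpha = \beta + 2 t \omega$ and $2 + \alpha + \beta = 2 (1+t) \omega - 2$ gives
$$ a_2 = t \omega \left[ (1+t) \frac{d \beta}{dt} - 2 \nu (1+t)^2 - 2 - t \right] + \beta^2 + 2 (1+\nu) t (1+t). $$
The expression in square brackets equals $-1 - \nu(1+t) = -\beta/t$. Hence
$$ a_2 = -2 \beta + 2 (1+\nu) t (1+t) = 2 t^2 \geq 0. $$

Third, $1 + \beta = (1+t)(1 + \nu t)$, and so
\begin{equation}
a_3 = t + \nu t (1+t) - (1+\nu) t (1 + \nu t) = -\nu^2 t^2. \label{eq_a3}
\end{equation}

Fourth, $\Xi + \alpha = g - 1 + 2 t \omega$, which leads to
$$ a_4 = 2 \beta (2g - 2 - \beta) + 2 (g+1)(2 t \omega - g + 1) \geq 0. $$

Finally, $g - 1/g \geq t(2+t)$, and $q^2 |\hat N|^2 \geq Y^2/(k-1)$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma} \label{lem_radius}
If $\nu = 0$ then $2 r_0^2 = 1$. If $0 < \nu \leq 1$ then $2 r_0^2 \geq (16 e^2 \nu^2)^{-\nu^2}$.
\end{lemma}

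\begin{proof}
We have $\dot \eta = \eta \omega$. By (\ref{eq_a3}),
$$ r \frac{d}{dr} \log \left( q (2 - \eta) \right) = \beta - \frac{\eta \omega}{2 - \eta} = \frac{2 a_3}{2 - \eta} = -\frac{2 \nu^2 t^2 (1+t)}{2 + (1-\nu) t}. $$
The quantity $q(2 - \eta)$ equals $2$ at $t = 0$. As $t \rightarrow 1/\nu$ we have $\eta \rightarrow 1$, and hence $q (2 - \eta) \rightarrow 1/r_0^2$. This settles the case $\nu = 0$.
For $\nu > 0$, set $b = 1/\nu$. Dividing by $\dot t$ and integrating, we get $2 r_0^2 = e^{2 \nu^2 J}$ with
$$ J = \int_0^{b} \frac{t \, dt}{(2 + (1-\nu) t) \, \omega}. $$
Since $\omega \leq (2+t)(1 + \nu t)$,
$$ J \geq \int_0^b \frac{t}{(2+t)^2} \cdot \frac{b}{b+t} \, dt \geq \int_0^b \left( \frac{t}{(2+t)^2} - \frac{1}{b+t} \right) dt
\geq \log \frac{b}{2} - 1 - \log 2 = -\log (4 e \nu). \qedhere $$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_barrier}]
(i) Take $A(u) = 1/(1-u^2)$ and $\xi = 0$. Then
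$$ \cQ = N^2 A \, (\log A)'' = 2 f_N^2 \, \frac{1+u^2}{1-u^2}, \qquad \cE = f_N \, \frac{1+u^2}{1-u^2}, $$
and (\ref{eq_barrier}) holds with $\lambda = 1/2$.

\medskip (ii) Take $\nu = 0$, so that $2r_0^2 = 1$. By (\ref{eq_E}), (\ref{eq_family}) and (\ref{eq_alpha}),
$$ \eta \cE = t (2+t) \left( \frac{f_N}{2+t} + \frac{t}{1+t} \cdot 2X \right) \leq t (2+t) \max \{ f_N, 2X \}. $$
On the other hand,
$$ k \left( X^2 + \frac{Y^2}{k-1} \right) \geq f_N \max \{ f_N, 2X \}. $$
Indeed, the left-hand side is at least $f_N^2$ by the Cauchy-Schwarz inequality, and if $2X \geq f_N$ then it is at least $4X^2 \geq 2 X f_N$, because $k \geq 4$.
Lemma \ref{lem_key} now yields $\cQ \geq (1 + 1/k) f_N \cE$.

\medskip (iii) Take $\nu = 1/\sqrt{k-1}$. The right-hand side in Lemma \ref{lem_key} is non-negative, so (\ref{eq_barrier}) holds with $\lambda = 1$.
The bound for the radius is Lemma \ref{lem_radius}.
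\end{proof}

\section{From regular measures to admissible ones}

In this section we complete the proof of Theorem \ref{thm_main}. The passage to the limit relies on the following
continuity property \cite[Proposition 2.1]{K}. Let $\psi, \psi_1, \psi_2, \ldots: \RR^n \rightarrow \RR$ be convex functions such that $e^{-\psi}$ and all of the
$e^{-\psi_{\ell}}$ are probability densities with barycenter at the origin. Assume that their moment measures are supported in a common compact set,
and that those of $\psi_{\ell}$ converge weakly to that of $\psi$. Then $\psi_{\ell} \rightarrow \psi$ pointwise.

\begin{proof}[Proof of Theorem \ref{thm_main}]
{\bf Step 1.} Assume that $\mu$ is regular. We combine Proposition \ref{prop_max} with the three parts of Proposition \ref{prop_barrier}.
Part (i) gives the second inequality in (\ref{eq_two}). Summing it over the rows of $P$, we obtain (\ref{eq_main}) with $k/4$ in place of $\gamma_k$.
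Part (ii) gives the constant $k/(k+1)$ for $k \geq 4$, while for $k \leq 3$ this constant is at least $k/4$.
The constant $(120/k)^{1/k}$ is at least one for $k \leq 120$. For $k > 120$ it follows from part (iii), since $16 e^2 < 119$ and therefore
$$ \left( \frac{16 e^2}{k-1} \right)^{1/(k-1)} \leq \left( \frac{120}{k} \right)^{1/(k-1)} \leq \left( \frac{120}{k} \right)^{1/k}. $$

{\bf Step 2.} Let $\mu$ be admissible. Then $\psi$ is Lipschitz in the interior of the convex set $\{ \psi < \infty \}$, because $\nabla \psi \in K$ almost everywhere there.
Thus $\psi$ is discontinuous at every boundary point of this set. Essential continuity means that $\psi$ is lower semi-continuous and that its points of discontinuity form a set of
$(n-1)$-dimensional Hausdorff measure zero. So the boundary is empty, and $\psi$ is finite on $\RR^n$.

For $\ell \geq 2$ the closure of $K_{\ell} = (1 - 1/\ell) K$ is a compact subset of $K$. By mollifying $\rho$, we find a function $\rho_{\ell}$, smooth and convex in a neighborhood of this closure,
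with $|\rho_{\ell} - \rho| \leq 1/\ell$ on $K_{\ell}$. Normalize $e^{-\rho_{\ell}} 1_{K_{\ell}}$ to be a probability density, and translate it so that its barycenter is at the origin.
The translation vectors tend to zero, and we obtain regular measures $\mu_{\ell}$ that converge weakly to $\mu$. Each of them is supported in a translate of $K$.
By Step 1, the corresponding functions $\psi_{\ell}$ satisfy (\ref{eq_main}) with the same right-hand side.

After suitable translations, the continuity property shows that $\psi_{\ell} \rightarrow \psi$ pointwise, and by convexity also locally uniformly.
Thus (\ref{eq_main}) holds for $\psi$ in the sense of distributions. The case $k=1$ shows that both $\psi$ and $\diam(K)^2 |x|^2 / 16 - \psi$ are convex.
Hence $\psi$ is differentiable with a Lipschitz gradient, and (\ref{eq_main}) holds almost everywhere.
\end{proof}

\section{The Euclidean ball}

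It remains to prove the lower bound, for which we only need to estimate the solution of an ordinary differential equation.

\begin{proof}[Proof of Proposition \ref{prop_ball}]
By scaling we may assume that $K$ is the unit ball. Translate $\psi$ so that $e^{-\psi}$ has barycenter at the origin. By uniqueness, $\psi$ is rotationally invariant.
Write $\psi(x) = \psi(0) + f(|x|)$ and $a = f''(0)$, so that $\Delta \psi(0) = na$. Equation (\ref{eq_MA}) reads
$f'' \cdot (f'/r)^{n-1} = a^n e^{-f}$. Since $f$ is increasing,
\begin{equation}
f'(r)^n = n a^n \int_0^r s^{n-1} e^{-f(s)} ds \geq a^n r^n e^{-f(r)}. \label{eq_ode}
\end{equation}
In other words $(n e^{f/n})' \geq a r$, whence $e^{-f(r)} \leq (1 + a r^2/(2n))^{-n}$. We insert this bound into the equality in (\ref{eq_ode}) and let $r \rightarrow \infty$.
As $f'(r) \rightarrow 1$,
$$ 1 \leq n a^n \int_0^{\infty} \frac{s^{n-1} \, ds}{\left( 1 + a s^2 / (2n) \right)^{n}} = (2na)^{n/2} \cdot \frac{n}{2} \cdot \frac{\Gamma(n/2)^2}{\Gamma(n)}
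= \left( \frac{na}{2} \right)^{n/2} \cdot \frac{2 \sqrt{\pi} \, \Gamma(\frac{n}{2} + 1)}{\Gamma(\frac{n+1}{2})}, $$
by the duplication formula. The log-convexity of $\Gamma$ gives $\Gamma(\frac n2 + 1) \leq \sqrt{\frac{n+1}{2}} \, \Gamma(\frac{n+1}{2})$. Therefore
$$ \Delta \psi(0) = na \geq 2 \left( 2 \pi (n+1) \right)^{-1/n}, $$
which is the assertion, since $\diam(K) = 2$.
\end{proof}

\begin{remark}
The potential of a product measure is the sum of the potentials of its factors. Taking a $k$-dimensional ball as one factor, we see that for every $n \geq k$
the constant $\gamma_k$ in (\ref{eq_main}) exceeds the best possible one by a factor of at most $(480 \pi)^{1/k}$. We made no attempt to optimize the number $120$.
\end{remark}

It is natural to conjecture that, for a given diameter, $\sup \Delta \psi$ is largest for the uniform measure on a ball.
This holds for $n = 1$ by Theorem \ref{thm_main}. For $n \geq 2$ we have proved it only up to the factor $(480 \pi)^{1/n}$.

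\end{document}
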